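# Counting Permutation Patterns with Pairs of Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-profile of a permutation $\pi\in\mathbb S_n$ records how often each pattern of length $k$ occurs in $\pi$. Beniamini and Lavee computed it in $\widetilde O(n^2)$ time for $k\le 7$, and showed that their family of pattern-trees misses one dimension at $k=8$.

We give an $\widetilde O(n^2)$-time algorithm for $k=8$, and truly sub-quadratic algorithms for every $k\le7$. Our combinatorial algorithms for $k=5,6,8$ have exponents $5/3$, $7/4$ and $2$. Under the combinatorial clique conjecture all three are optimal, and every $k\ge9$ requires exponent at least $19/9$. For combinatorial algorithms, the quadratic range therefore ends exactly at $k=8$. For general $k$, we lower the best known running time to $n^{k/5+o(k)}$.

## 1 Introduction

An *occurrence* of a pattern $\tau\in\mathbb S_k$ in a permutation $\pi\in\mathbb S_n$ is a set of $k$ entries of $\pi$ in the same relative order as $\tau$. For example, the first three entries of $\mathtt{25314}$ form an occurrence of $\mathtt{132}$. We write $\#\tau(\pi)$ for the number of occurrences, and call the vector $(\#\tau(\pi))_{\tau\in\mathbb S_k}$ the *$k$-profile* of $\pi$.

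For fixed $k$, Guillemot and Marx [GM14] decide in linear time whether $\tau$ occurs in $\pi$. Counting appears to be much harder. Albert et al. [AAAH01] achieved time $O(n^{2k/3+1})$, and Berendsohn, Kozma and Marx [BKM21] achieved $n^{k/4+o(k)}$. The current record, due to Gaspers [Gas26], has exponent $\frac{253}{1215}k+o(k)\approx0.2082k$.

A separate line of work concerns small $k$. Even-Zohar and Leng [EZL21] computed the $3$-profile in $\widetilde O(n)$ time and the $4$-profile in $\widetilde O(n^{3/2})$ time. Dudek and Gawrychowski [DG20] proved that the $4$-profile is equivalent to counting $4$-cycles in a sparse graph. Beniamini and Lavee [BL25] introduced pattern-trees, and obtained $\widetilde O(n^{7/4})$ for $k=5$ and $\widetilde O(n^2)$ for $k\le7$. They exhibited a rank barrier at $k=8$, and asked whether the $6$-profile is computable in sub-quadratic time. Recently, Ben-Eliezer and Even [BE26] improved the bound for $k=5$ to $\widetilde O(n^{2-2/(\omega+5)})$, which they evaluate as $O(n^{1.725})$. Here $\omega$ is the exponent of matrix multiplication. They also *approximate* the counts of $6$-patterns in $\widetilde O(n^{7/4})$ time.

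### 1.1 Our Contribution

As usual, we call an algorithm *combinatorial* if it avoids fast matrix multiplication and similar algebraic methods. Our first result passes the barrier at $k=8$.

**Theorem 1.** *For every $k\le8$, the $k$-profile can be computed combinatorially in $\widetilde O(n^2)$ time.*

Our second result improves all the earlier quadratic bounds, and answers the question on the $6$-profile.

**Theorem 2.** *The $5$-profile and the $6$-profile can be computed combinatorially in time $\widetilde O(n^{5/3})$ and $\widetilde O(n^{7/4})$, respectively. With fast matrix multiplication, the $5$-profile can be computed in time $\widetilde O(n^{3\omega/(\omega+2)})=O(n^{1.628})$, and the $7$-profile in time $\widetilde O(n^{1.995})$.*

The combinatorial bounds are matched by reductions.

**Theorem 3.** *Suppose that the $k$-profile can be computed in time $O(n^\gamma)$, where $\gamma\ge1$. Then, by combinatorial reductions:*

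1. *For $(k,m,d)\in\{(5,5,3),(6,7,4),(8,4,2),(9,19,9)\}$, the $m$-cliques of an $N$-vertex graph can be counted in time $\widetilde O(N^{d\gamma})$.*
2. *For $k=7$ and any $F_1,F_2,F_3\subseteq\mathbb Z_N^2$, the triples in $F_1\times F_2\times F_3$ with sum zero can be counted in time $\widetilde O(N^{2\gamma})$.*

The *combinatorial clique conjecture* says that no combinatorial algorithm detects $m$-cliques in time $O(N^{m-\varepsilon})$, for any fixed $m\ge3$ and $\varepsilon>0$. Under it, part 1 forces $\gamma\ge m/d$ for combinatorial algorithms. The $k$-profile determines the $(k-1)$-profile, so the bound for $k=9$ holds for all larger $k$. Part 2 is a convolution problem, for which the known truly sub-quadratic algorithms are algebraic. The resulting exponents are as follows.

| $k$ | Previous | Combinatorial | With matrix multiplication | Conditional combinatorial lower bound |
|---|---|---|---|---|
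| $5$ | $1.725$ | $5/3$ | $1.628$ | $5/3$ (clique) |
| $6$ | $2$ | $7/4$ | | $7/4$ (clique) |
| $7$ | $2$ | $2$ | $1.995$ | $2$ (convolution) |
| $8$ | $>2$ | $2$ | | $2$ (clique) |
| $\ge9$ | | | | $19/9$ (clique) |

Finally, the same framework improves on [Gas26] for large $k$.

**Theorem 4.** *The $k$-profile can be computed combinatorially in time $k^{O(k)}\,n^{k/5+O(k^{3/4}\log k)}$.*

Our proofs classify occurrences by the common prefixes of their coordinates, written in binary. This turns the inequalities defining a pattern into equalities, organised in two trees. The prefix lengths then tell us how to evaluate each such *tree-pair*. No step relies on computer enumeration.

Several ingredients are borrowed. Replacing inequalities by dyadic equalities is a standard device, used in [DG20] for $k=4$ and in [ACKO22] for database joins. Choosing a decomposition according to degrees goes back to [AYZ97, Mar13]. Part 1 of Theorem 3 uses the clique embeddings of [LVW18, FKZ23]. Part 2 realises the "hyper-boat" query of [FKZ23], and [BG25] uses related reductions from convolution problems. Theorem 4 builds on bucketing [BKM21] and on sweeps through random labels [Gas26].

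### 1.2 Paper Organization

Section 3 develops tree-pairs. Sections 4, 5, 6 and 7 prove Theorems 1, 2, 3 and 4, in that order. Section 8 lists what remains open.

## 2 Preliminaries

### 2.1 Permutations and Computational Model

We identify $\pi$ with its set of $n$ points in the plane. After appending points that will receive weight zero, we may assume that $n=2^w$ and that coordinates are $w$-bit strings. Each prefix of length $d$ is then shared by exactly $n/2^d$ points, on either axis.

All algorithms are deterministic, and $\widetilde O$ hides poly-logarithmic factors. Except in Section 7, $k$ is a constant. Numerical exponents use only $\omega<2.372$ [DWZ23].

### 2.2 Cycles in Sparse Graphs

We use known bounds for counting weighted colourful cycles, written here in matrix form.

**Proposition 2.1** ([PS24, Lemma 6.1], building on [AYZ97, YZ04, GLSY22]). *Fix $m\ge3$. Let $M_1,\dots,M_m$ be matrices, each with at most $n$ non-zero entries, which are positive integers of $O(\log n)$ bits. Then $\operatorname{tr}(M_1\cdots M_m)$ can be computed combinatorially in time $\widetilde O(n^{2-1/\lceil m/2\rceil})$. With fast matrix multiplication, it can be computed in time $\widetilde O(n^{(4\omega-1)/(2\omega+1)})=O(n^{1.478})$ for $m=4$, and $\widetilde O(n^{3\omega/(\omega+2)})$ for $m=5$.*

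## 3 Tree-Pairs

### 3.1 From Patterns to Tree-Pairs

**Definition 3.1.** A *tree-pair* $T$ on a finite set of *atoms* consists of:

1. Two laminar families of sets of at least two atoms, the *$x$-clusters* and the *$y$-clusters*. A set belonging to both families counts as two clusters.
2. A *depth* $d(C)\in\{0,\dots,w\}$ for each cluster, with $d(C)\ge d(C')$ whenever $C\subseteq C'$ in the same family. The *level* of $C$ is $\ell(C)=d(C)/w$.
3. For each atom $i$, a non-negative integer weight function $f_i$ on the points of $\pi$, with values of $O(\log n)$ bits.

A *solution* is a map $\varphi$ from atoms to points such that, for every $x$-cluster $C$, the points of $\varphi(C)$ agree on the first $d(C)$ bits of their $x$-coordinates, and likewise for $y$. This common prefix is the *value* of $C$. To *evaluate* $T$ is to compute
$$\#T=\sum_{\text{solutions }\varphi}\ \prod_i f_i(\varphi(i)).$$

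**Lemma 3.2.** *For $\tau\in\mathbb S_k$, the count $\#\tau(\pi)$ is a sum of at most $w^{2k-2}$ terms $\#T$, where each $T$ has $k$ atoms.*

*Proof.* Let atom $i$ stand for the $i$-th point of an occurrence from the left. Classify occurrences by the length $d_i$ of the longest common prefix of the $x$-coordinates of atoms $i$ and $i+1$. Do the same for atoms that are consecutive in the vertical order of $\tau$.

For a given $d_i$, the requirement is that the first $d_i$ bits agree, and that the next bit is $0$ for atom $i$ and $1$ for atom $i+1$. The latter conditions concern single points, so $0/1$ weights enforce them. For the former, take as $x$-clusters the maximal runs of consecutive atoms along which $d_i\ge t$, for all $t\ge0$. These are laminar, and the depth of a run is its least $d_i$. The $y$-clusters are defined in the same way. ∎

### 3.2 Simplifying a Tree-Pair

**Completion.** Suppose that adding a set to one family keeps it laminar. Give this set the depth of the smallest cluster of that family containing it, or zero if there is none. The solutions do not change. We may thus assume that the two families are the internal nodes of two binary trees whose leaves are the atoms. Let $X(i)$ and $Y(i)$ be the parents of atom $i$ in these trees. A *cherry* is a cluster of size two.

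**Ears.** An atom $i$ is an *ear* if some other atom $j$ lies in every cluster containing $i$. In that case, multiply each $f_j(q)$ by the total $f_i$-weight of the points sharing the required $x$-prefix and $y$-prefix with $q$. Then delete $i$, discard clusters that have become singletons, and keep the deeper of any two clusters of one family that now coincide. This preserves $\#T$ and takes $\widetilde O(n)$ time.

By alternating completion and ear removal, we reach either a single atom or a *reduced* tree-pair. This means that both trees are binary and $X(i)\cap Y(i)=\{i\}$ for every $i$. In a reduced tree-pair no atom is a child of a root, so each tree has at least two cherries. Moreover, no pair is a cherry in both trees.

**Guessing.** To *guess* a cluster $C$, iterate over its $n^{\ell(C)}$ possible values. Each value also fixes the values of the ancestors of $C$. We enforce these values through the weights, and delete $C$ and its ancestors. If $C$ is an $x$-cluster, every atom $i$ with $X(i)\supseteq C$ is left without $x$-clusters and can be removed as an ear. The same holds for $y$.

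To guess an *atom*, iterate over its $n$ possible points and delete all clusters containing it.

### 3.3 Evaluating a Tree-Pair

A *bag* is a set of clusters closed under taking ancestors. For a list or set of atoms, $[p,q,\dots]$ denotes the bag of all clusters containing at least one of them. The bag $\mathcal B+C$ is obtained from $\mathcal B$ by adding $C$ and its ancestors.

A bag has *cost* at most $c$ if in $\widetilde O(n^c)$ time we can list assignments of values to its clusters that include those of all solutions of non-zero weight. The following rules are immediate from Section 2.1.

- The bag $[p]$ costs at most $1$, and a sub-bag costs no more than the bag.
- Adding a cluster $C$ costs at most $\ell(C)$. If the bag holds an ancestor $C'$ of $C$, it costs at most $\ell(C)-\ell(C')$.
- Adding $[p]$ costs at most $1$. If the bag holds a cluster $C\ni p$, it costs at most $1-\ell(C)$.

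A *decomposition* is a tree of bags in which each $[p]$ is contained in some bag, and the bags holding any given cluster form a subtree. For two bags the second condition is automatic. For a path of three bags, it says that clusters common to the two ends belong to the middle.

**Lemma 3.3.** *Given a decomposition whose bags cost at most $c\ge1$, we can evaluate $T$ in $\widetilde O(n^c)$ time.*

*Proof.* For an assignment $z$ to $[p]$, let $F_p(z)$ be the total $f_p$-weight of the points having these prefixes. Then $\#T=\sum_z\prod_pF_p(z|_{[p]})$, summed over assignments to all clusters.

Place each factor $F_p$ at one bag containing $[p]$, and process the tree bottom-up. For each listed assignment of a bag, multiply together its factors and, for each child, the sum of the child's entries that agree with it on common clusters. By the subtree condition, the entries at the root sum to $\#T$. ∎

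A *ring* is a cyclic sequence of $2m\ge4$ clusters, alternating between $x$ and $y$, in which consecutive clusters intersect and clusters of the same family are disjoint.

**Lemma 3.4.** *A tree-pair with no ring can be evaluated in $\widetilde O(n)$ time.*

*Proof.* Consider an induced cycle of length at least four in the intersection graph of the clusters. If two consecutive clusters belonged to one family, they would be nested, and the other neighbour of the smaller would give a chord. So the cycle is a ring. Hence the graph is chordal, and it has a clique tree [Gav74].

A clique consists of a chain of $x$-clusters and a chain of $y$-clusters whose smallest members intersect, so it is contained in some $[p]$. The clique tree is therefore a decomposition of cost $1$. ∎

Call $T$ *circular* if its atoms have a cyclic order in which every cluster is an arc. It then suffices to enforce equalities between consecutive atoms. So $\#T=\operatorname{tr}(M_1\cdots M_k)$, where the rows and columns of $M_i$ are indexed by the values of the clusters that $i$ shares with its predecessor and its successor. Each entry is the total $f_i$-weight of the points with these prefixes. Each $M_i$ has at most $n$ non-zero entries, and Proposition 2.1 applies.

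**Lemma 3.5.** *A reduced tree-pair with exactly two cherries in each tree is circular.*

*Proof.* Let $L,R$ be the children of the $x$-root, and $U,D$ those of the $y$-root. The clusters below each of these four form a chain. If distinct atoms $i,j$ lie in the same quadrant, say $L\cap U$, and $X(j)\subseteq X(i)$, then $j\notin Y(i)$, and so $Y(i)\subsetneq Y(j)$. Thus within a quadrant, $X(\cdot)$ grows as $Y(\cdot)$ shrinks.

List $L\cap U$ by shrinking $X$, then $L\cap D$ by growing $X$, then $R\cap D$ by shrinking $X$, then $R\cap U$ by growing $X$. Every non-root cluster is a suffix of one list followed by a prefix of the cyclically next one. ∎

## 4 $\widetilde O(n^2)$ Algorithm for the $k$-Profile, for $k\le8$

*Proof of Theorem 1.* By Section 3, it suffices to evaluate a reduced tree-pair with $k\le8$ atoms. Let it have $a$ cherries in the $x$-tree and $b$ in the $y$-tree. By symmetry, $2\le b\le a\le4$.

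Call an atom *good* if it belongs to some cluster of every ring. Guessing a good atom and applying Lemma 3.4 takes $\widetilde O(n^2)$ time.

A *leg* is a maximal cluster containing exactly one cherry. Every cluster contains a cherry, so the disjoint clusters of a ring contain distinct cherries. Consequently, suppose that a tree has three cherries and $p$ lies in one of them. Then a ring avoiding $p$ has four clusters, and its two clusters from that tree lie in the other two legs, one in each.

**Case $b=2$.** Let $p$ lie in a $y$-cherry. All $y$-clusters avoiding $p$ contain the other cherry, so $p$ is good.

**Case $a=b=3$.** Let $U_1,U_2,U_3$ be the $x$-legs (rows) and $V_1,V_2,V_3$ the $y$-legs (columns). Call $U_i\cap V_j$ the cell $(i,j)$. At least $12-k\ge4$ atoms are *double*, meaning that they lie in a cherry of each tree. They occupy distinct cells, since the trees have no common cherry. If a double atom in cell $(i,j)$ is not good, then the four cells outside row $i$ and column $j$ are all non-empty.

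Suppose that no double atom is good. Since $k\le8$, some cell is empty, say $(3,3)$. All double atoms must then lie in row $3$ or column $3$. So there are exactly four, in cells $(1,3),(2,3),(3,1),(3,2)$. This forces the four cells $(i,j)$ with $i,j\le2$ to be non-empty. Hence each cell other than $(3,3)$ holds exactly one atom $p_{ij}$.

The cherries of rows $1,2$ and columns $1,2$ each pair a double atom with one of $p_{11},p_{12},p_{21},p_{22}$, and no atom is used twice. After possibly exchanging columns $1$ and $2$, they are
$$\{p_{13},p_{11}\},\quad\{p_{23},p_{22}\},\quad\{p_{31},p_{21}\},\quad\{p_{32},p_{12}\}.$$
Consider the path
$$[p_{13},p_{23}]\;-\;[p_{11},p_{22}]\;-\;[p_{12},p_{21}]\;-\;[p_{31},p_{32}].$$
Each of these four cherries lies in two consecutive bags. Row $3$ and column $3$ each lie in one bag. Every other $x$-cluster contains row $1$ or $2$, and so lies in the first three bags. Every other $y$-cluster lies in the last three. This is a decomposition of cost $2$.

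**Case $a=4$, $b=3$.** The four $x$-cherries partition the atoms. Among the three pairs of $y$-legs, some pair, say $V_2,V_3$, has at most one $x$-cherry meeting both.

Suppose that an atom $p$ of the cherry of $V_1$ is not good. Then there are disjoint $x$-clusters $C,C'$ avoiding $p$, each meeting both $V_2$ and $V_3$. Together they have at most six atoms, and they are not both cherries. So one of them, say $C$, is the unique $x$-cherry meeting both legs, and $C'$ has four atoms.

Two distinct $x$-clusters of size four are complementary, so only one can avoid $C$. Thus $C$ and $C'$ do not depend on $p$, and $p$ lies in the remaining $x$-cherry. This cannot hold for both atoms of the cherry of $V_1$, so one of them is good.

**Case $a=b=4$.** Viewed as edges on the atoms, the cherries form two $4$-cycles or one $8$-cycle. In a $4$-cycle, two opposite atoms meet all four cherries, and hence every cluster meeting the cycle. So two $4$-cycles give a decomposition with two bags of cost $2$.

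For an $8$-cycle, let the cherries be $c_i=\{i,i+1\}$ modulo $8$, and put $K_i=c_i\cup c_{i+4}$. Consider the path
$$[2,3]\;-\;[1,4]\;-\;[5,8]\;-\;[6,7].$$
In one tree, $c_1,c_3$ lie in the first two bags and $c_5,c_7$ in the last two. In the other, $c_4,c_8$ lie in the middle two, $c_2$ in the first, and $c_6$ in the last. Every cluster is a union of cherries of its tree, so only $K_2$ can violate the subtree condition.

If some $K_i$ is not a cluster, rotate the labels so that it is $K_2$, and we are done. Otherwise, rotate so that $\ell(K_2)\le\ell(K_4)$, and add $K_2$ to both middle bags. Since $K_4=\{1,4,5,8\}$, each middle bag costs at most
$$1+(1-\ell(K_4))+\ell(K_2)\le2.\qquad∎$$

**Remark.** Only in the very last configuration did we need a bag not covered by two atoms. This parallels the single missing dimension found in [BL25].

## 5 Sub-Quadratic Algorithms for the $5$-, $6$- and $7$-Profiles

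We prove Theorem 2 by treating reduced tree-pairs in order of their number of atoms. From now on we abbreviate a set such as $\{1,4,5\}$ to $145$.

### 5.1 The $5$-Profile

A reduced tree-pair with four or five atoms has exactly two cherries in each tree. By Lemma 3.5 it is circular, and Proposition 2.1 gives both bounds for $k=5$.

### 5.2 The $6$-Profile

Let $T$ be reduced, with six atoms. If both trees have two cherries, $T$ is circular. If both have three, the cherries form a $6$-cycle and every cluster is an arc of it. In either case the exponent is $5/3$.

So assume that the $x$-tree has two cherries and the $y$-tree has three. The two atoms of a $y$-cherry lie on different sides of the $x$-root, since otherwise one would be an ear. We may therefore name the non-root $x$-clusters
$$A=145\supset A'=45,\qquad B=236\supset B'=23.$$
Write $\alpha,\alpha',\beta,\beta'$ for their levels, and assume $\alpha\le\beta$. Let $c$ be the $y$-cluster of size four, which is a union of two cherries.

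Guessing $A'$ or $B'$ leaves no ring, so we may assume $\alpha',\beta'>3/4$. If $\alpha>1/2$, the two bags $[A]$ and $[B]$ each cost at most $1+\frac14+\frac12$. So assume $\alpha\le1/2$. Then $\mathcal M=[2,3]+A$ costs at most $7/4$.

If $16$ is a $y$-cherry, use the path $[4,5]-\mathcal M-([6]+A)$. Its last bag contains $[1]$ and costs at most $3/2$. The cluster $c$ contains atom $2$ or $3$, so it lies in $\mathcal M$, and the path is a decomposition.

Otherwise, we may take the $y$-cherries to be $u=12$, $v=34$ and $z=56$. Now $[1]\subseteq\mathcal M$. We try three options in turn.

**First option.** Use the path $\mathcal M-\mathcal S-[4,5]$, where $\mathcal S=[6]+A+v$. It is a decomposition, as $c$ contains $v$ or $z$. The bag $\mathcal S$ costs at most $1+\alpha+\ell(v)$. It is also contained in both $[6,3]+A$ and $[4,5]+B$, so it costs at most $2-\beta+\alpha$ and at most $\frac54+\beta$. We are done unless
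$$\ell(v)>\tfrac14\qquad\text{and}\qquad\tfrac12<\beta<\alpha+\tfrac14\le\tfrac34,$$
which we now assume.

**Second option.** Use the path $\mathcal M-([4]+B+c)-([5]+B)$. Its last bag contains $[6]$ and costs at most $1+\beta<7/4$. If $v\subset c$, the middle bag has the same bound. Otherwise $c=u\cup z$, and the middle bag costs at most $1+\beta+\ell(c)<\frac54+\alpha+\ell(c)$. We are done unless $c=u\cup z$ and $\alpha+\ell(c)>1/2$.

**Third option.** Consider the two decompositions
$$([4,5]+u)-[B]\qquad\text{and}\qquad([3]+A')-([2]+A')-([6]+A').$$
The bag $[B]$ costs at most $\frac54+1-\beta<\frac74$. The bag $[3]+A'\subseteq[3,4]$ costs at most $2-\ell(v)<\frac74$. The bag $[6]+A'\subseteq[5]+B$ also costs less than $\frac74$.

One bag remains in each decomposition. Since $c\in[5]$, the bag $[4,5]+u$ costs at most $2-\alpha'+\ell(u)-\ell(c)$. The bag $[2]+A'\subseteq[1,2]+A'$ costs at most $2-\ell(u)+\alpha'-\alpha$. These bounds sum to $4-\alpha-\ell(c)<7/2$, so one of the two decompositions costs less than $7/4$. This proves the bound for $k=6$.

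### 5.3 The $7$-Profile

**Lemma 5.1.** *A reduced tree-pair with seven atoms, one of whose trees has two cherries, can be evaluated in time $\widetilde O(n^{2-1/32})$.*

*Proof.* Say this is the $x$-tree. Its five non-root clusters form two chains, below the children $L,R$ of the root. Sort the numbers $1-\ell(C)$ as $e_1\le\dots\le e_5$, putting smaller clusters first in case of a tie, and set $e_6=1$.

For some $0\le j\le5$ we have $e_{j+1}\ge s+1/32$, where $s=e_1+\dots+e_j$. Otherwise, induction gives $e_{j+1}<2^j/32$, which fails at $j=5$. Call the first $j$ clusters *inner*. Every other non-root $x$-cluster has level at most $1-s-1/32$.

If an $x$-cherry is not inner, guess it, leaving no ring. Otherwise, let $D_L,D_R$ be the largest inner clusters of the two chains. Form two adjacent *central* bags by adding all non-inner $x$-clusters to $[D_L]$ and to $[D_R]$. Each costs at most $(1+s)+(1-s-1/32)$.

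For every node $Y$ of the $y$-tree that is disjoint from $D_L\cup D_R$, leaves included, form a bag from the $y$-clusters containing $Y$ and the $x$-clusters meeting $Y$. If, say, $Y$ meets $L$, take $q\in Y\cap L$ with $X(q)$ smallest. The bag is contained in $[q]$ plus at most one non-inner cluster below $R$, so it costs at most $2-1/32$.

Attach this bag to the bag of the parent of $Y$. If that parent meets $D_L\cup D_R$, attach it instead to a central bag holding the parent. Non-inner $x$-clusters persist upwards into both central bags, and each $y$-cluster also occupies a subtree. So this is a decomposition. ∎

Now let $T$ be reduced, with seven atoms and three cherries in each tree. We aim for exponent $1.995$. Call a cluster *full* if its level exceeds $0.995$, and *deep* if its level exceeds $0.509$. We use three rules.

**(R1)** If guessing $C$ leaves no ring, we may assume that $C$ is full.

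**(R2)** Suppose that guessing a cherry $C$ and removing ears leaves at most four atoms, or five atoms two of which form a full cherry. Then we may assume that $C$ is deep.

To see this, reduce the remainder. It is trivial or circular. If five atoms survive, the atoms of the full cherry are adjacent. The product of their matrices has at most $n^{1.005}$ non-zero entries, and is computed in time $\widetilde O(n^{1.005})$. In all cases, Proposition 2.1 with $m=4$ evaluates the remainder with exponent $1.005\cdot1.478<1.486$. Finally, $0.509+1.486=1.995$.

**(R3)** If $\{p,q\}$ and $\{q,r\}$ are deep cherries, then $[p,q,r]$ costs less than $1.982$.

Let $e$ be the atom in no $x$-cherry, and $f$ the atom in no $y$-cherry. Viewed as edges, the cherries form alternating cycles of length at least four, and an alternating path from $e$ to $f$ with an even number of edges. There are three possibilities.

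**A $4$-cycle and a path $e,g,f$.** The cluster $X(e)$ avoids $g$, so it contains an $x$-cherry of the cycle. Guessing that cherry removes three atoms, so it is deep. Likewise, $Y(f)$ contains a deep $y$-cherry of the cycle. These two cherries intersect, and their three atoms meet all four cherries of the cycle. By (R3), the bag of the whole cycle costs less than $1.982$.

Guessing $\{g,f\}$ removes $g$ and $f$. The parent of $\{e,g\}$ contains a $y$-cherry of the cycle, which meets $X(e)$, so $e$ becomes an ear. Hence $\{g,f\}$ is deep, and symmetrically so is $\{e,g\}$. We take $[e,g,f]$ as the second bag.

**A $6$-cycle, with $e=f$.** Let the $x$-cherries be $12,34,56$ and the $y$-cherries $23,45,61$. Since $X(e)\cap Y(e)=\{e\}$, we may assume $X(e)=12e$ and $Y(e)=45e$.

Guessing $23$ removes atoms $2,3$. If $3456$ is an $x$-cluster, atom $4$ then becomes an ear. Otherwise, every $x$-cluster meeting both $23$ and $61$ contains atom $1$. Guessing $45$ then leaves no ring, so $45$ is full. In both cases (R2) makes $23$ deep.

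The same argument applies to $61$ by reflecting the cycle, and to $34$ and $56$ by exchanging the axes. We use the two bags $[2,3,4]$ and $[5,6,1]$. The first contains $[e]$.

**A path on seven atoms.** Let the $y$-cherries be $12,34,56$ and the $x$-cherries $23,45,67$. As there are no ears,
$$X(1)\in\{145,167,14567\},\qquad Y(7)\in\{347,127,12347\}.$$
If $X(1)\ne145$ and $Y(7)\ne347$, all clusters are arcs of the cyclic order $1,\dots,7$, and the exponent is $7/4$. Reversing the path and exchanging the axes swaps the two conditions, so we may assume $X(1)=145$.

Guessing $45$ removes three atoms, so $45$ is deep. Guessing $56$ removes $5,6$. The parent of $67$ contains $23$ or $145$, while $Y(7)$ contains $12$ or $34$, so atom $7$ becomes an ear. Hence $56$ is deep.

*Suppose $Y(7)\supseteq34$.* Guessing $34$ removes three atoms. Guessing $23$ removes $2,3$, and then atom $1$, because the parent of $12$ contains $4$ or $5$. So $23$ and $34$ are deep. We use the bags $[2,3,4]\supseteq[1]$ and $[4,5,6]\supseteq[7]$.

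*Suppose $Y(7)=127$.* Guessing $12$ removes three atoms, so $12$ is deep. If $3456$ is a $y$-cluster, guessing $23$ makes atom $4$ an ear, and guessing $67$ makes atom $5$ an ear. Otherwise, every $y$-cluster meeting both $23$ and $67$ contains atom $2$. Guessing $45$ then leaves no ring, so $45$ is full. In both cases (R2) makes $23$ and $67$ deep.

Let $\mathcal W$ be the bag of clusters containing both $2$ and $7$. Its possible values partition the points into rectangles. Call a rectangle *heavy* if it has more than $n^{0.005}$ points, so that there are at most $n^{0.995}$ heavy rectangles. Split $f_2$ into its parts on heavy and on light rectangles.

- For the light part, use the two bags $[1,2,3,7]$ and $[4,5,6]$. The first costs less than $1.982+0.005$.
- For the heavy part, use the path $[1,2,3]-([4]\cup\mathcal W)-[5,6,7]$. The middle bag costs at most $1.995$.

It remains to check that the last path is a decomposition. Take a cluster that avoids $4$ and meets both $123$ and $567$. If it is an $x$-cluster, it avoids $1$ and $5$, and so contains $23$ and $67$. If it is a $y$-cluster, it avoids $3$ and properly contains $12$, and so contains $127$. Either way it belongs to $\mathcal W$. This completes the proof of Theorem 2. ∎

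## 6 Lower Bounds

### 6.1 From Tree-Pairs Back to Patterns

Fix two binary trees on $k$ atoms, and an order on the children of each root. A *drawing* orders the children of every other cluster. It yields two orders on the atoms, and hence a pattern. Fix a reference drawing, with pattern $\tau$. The *sign* of a drawing is $(-1)^r$, where $r$ is the number of clusters at which it differs from the reference. Let $\sigma$ be the sum of the signs of the drawings whose pattern is $\tau$.

Suppose each atom has a set of *records*, with $n$ records in total. A record of atom $i$ carries a value for each cluster containing $i$. We require that the value at a cluster determines the values at its ancestors, by a rule independent of the atom, and that each root has only one value. A *match* is a choice of one record per atom that agrees at every cluster.

**Lemma 6.1.** *If $\sigma\neq0$, the matches can be counted in $\widetilde O(n)$ time plus $O(1)$ computations of $k$-profiles of permutations of size at most $n$.*

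*Proof.* Given a drawing $\delta$, order the records recursively along the $x$-tree. At a cluster $C$, sort them by their value at $C$. Within each value, put the records of the first child before those of the second, and recurse. Ties within a single atom are broken by a fixed order. Do the same along the $y$-tree.

The two orders define a permutation. Inclusion–exclusion over subsets of atoms gives the number $N_\delta$ of occurrences of $\tau$ in it that use one record of each atom. We claim that $\sum_\delta\operatorname{sign}(\delta)N_\delta$ is $\sigma$ times the number of matches.

The records of a match are ordered exactly as the atoms are in $\delta$, so a match contributes $\sigma$. For any other choice of records, take a minimal cluster $C$ at which they disagree. It is not a root. The records within each child of $C$ agree at $C$, so the two children have different values there. Exchanging the children of $C$ thus preserves the relative order of the chosen records and reverses the sign. The contributions of this choice cancel. ∎

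If the pattern $\tau$ determines which of its points is which atom, then it determines the drawing, and $\sigma=1$. Note that a pattern always shows which points lie on each side of each root.

### 6.2 Proof of Theorem 3

**Cliques.** Let $S_1,\dots,S_m$ be pairwise intersecting proper subsets of the atoms, with each atom in at most $d$ of them. Suppose that each $S_z$ is connected by the clusters contained in it.

Given a graph on $N$ vertices, a record of atom $i$ assigns pairwise adjacent vertices to the indices $z$ with $i\in S_z$. Its value at a cluster $C$ is its restriction to the indices with $C\subseteq S_z$. By connectivity, a match gives each index a single vertex. By pairwise intersection, these vertices form a clique. So matches correspond exactly to ordered $m$-cliques, and there are $O(N^d)$ records. It remains to exhibit such sets, in trees with $\sigma\ne0$.

*For $k=5$.* Take the non-root $x$-clusters $12,45,345$ and $y$-clusters $15,23,234$. The sets are the five arcs of length three in the cyclic order $1,\dots,5$, so $(m,d)=(5,3)$.

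Let the reference $x$-order be $1,2,5,4,3$. The sides of the roots identify atoms $1,2,5$. Atom $5$ comes first within $345$, so the next point is its partner $4$. Hence $\sigma=1$.

*For $k=6$ and $k=9$.* Take a grid of atoms $p_{ij}$ with three rows and $b\in\{2,3\}$ columns. Rows are $x$-clusters, and columns are $y$-clusters with cherries $\{p_{1j},p_{2j}\}$. The $x$-cherries are $\{p_{i1},p_{i2}\}$. The roots separate row $2$ and column $2$ from the rest. Use the following sets, with the stated multiplicities.

| Set | $b=2$ | $b=3$ |
|---|---|---|
| row $1$ | $1$ | $4$ |
| row $2$ together with $p_{1j}$, for each $j$ | $1$ | $2$ |
| row $3$ together with column $j$, for each $j$ | $2$ | $3$ |

This gives $(m,d)=(7,4)$ and $(19,9)$. In every drawing, the rows and columns occupy fixed blocks of positions. Let the reference list each column as $p_{2j},p_{1j},p_{3j}$ and, for $b=3$, each row as $p_{i2},p_{i1},p_{i3}$. The roots identify $p_{22}$. It comes first in its column, so the next point is $p_{12}$, which identifies row $1$. For $b=3$, column $1$ is identified in the same way. Hence $\sigma=1$.

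*For $k=8$.* Take the $3\times3$ grid without $p_{33}$, again with rows as $x$-clusters and columns as $y$-clusters. The roots separate row $3$ and column $3$ from the rest. The other $x$-cherries are $\{p_{11},p_{12}\}$ and $\{p_{21},p_{23}\}$, and the other $y$-cherries are $\{p_{11},p_{21}\}$ and $\{p_{12},p_{32}\}$. The four sets are row $2$, column $2$, the union of row $1$ and column $3$, and the union of column $1$ and row $3$. So $(m,d)=(4,2)$.

Let the reference put $p_{23}$ in the middle of its row and $p_{32}$ in the middle of its column. No drawing does this with $p_{13}$ or $p_{31}$. The pattern therefore identifies all rows and columns, and $\sigma=1$.

**Convolution.** For $k=7$, take the non-root $x$-clusters $12,12e,34,56,3456$ and $y$-clusters $45,45e,23,61,2361$. The two clusters of size four have a single value. The records are as follows.

- For atoms $1$ and $2$, they are the triples $a\in\mathbb Z_N^3$ with sum zero.
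- For atoms $4$ and $5$, they are the triples $b\in\mathbb Z_N^3$ with sum zero.
- For atoms $3$, $6$ and $e$, they are the pairs $(a_1,b_1)\in F_1$, $(a_2,b_2)\in F_2$ and $(a_3,b_3)\in F_3$, respectively.

The values at $12,23,61,12e$ are $a,a_1,a_2,a_3$, and those at $45,34,56,45e$ are $b,b_1,b_2,b_3$. There are $O(N^2)$ records, and the matches correspond exactly to the zero-sum triples.

Take the reference orders $1,2,e,3,4,6,5$ and $4,5,e,3,2,6,1$. The sides of the roots identify $e$ and the pairs $12$, $45$, $36$. Once we decide which point is atom $3$, the cherries determine the rest. So exactly two drawings have pattern $\tau$, and they are related by the relabelling $(1\,2)(3\,6)(4\,5)$. They differ at the four clusters $12,3456,45,2361$, so $\sigma=2$. ∎

## 7 $n^{k/5+o(k)}$ Algorithm for the $k$-Profile

Let $T$ be a tree-pair with $k$ atoms and binary trees. Draw each tree, and join consecutive leaves by an edge whose depth is that of their lowest common ancestor. This gives a connected multigraph of maximum degree four. Let $G_t$ be its subgraph of edges of depth at least $t$.

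A *$t$-block* is a cluster that is maximal in its tree among those of depth at least $t$. Each $t$-block is connected in $G_t$, the ends of each edge of $G_t$ share a $t$-block, and each atom lies in at most two $t$-blocks.

Fix an integer $2\le M\le k$. Call a set of atoms *large* if it has at least $M$ elements, and *small* otherwise.

**Lemma 7.1.** *The atoms can be partitioned into at most $k/M$ pieces, each of size $O(M^2)$, such that for every $t$:*

1. *Each small component of $G_t$ lies within one piece.*
2. *The atoms of a piece that lie in large components of $G_t$, if any, induce a connected subgraph of $G_t$.*

*Proof.* Start with singleton groups, and scan the edges by non-increasing depth. At each edge, merge the groups of its two ends, unless both are large. When two small groups merge into a large one, declare the result a *root unit*. When a small group joins a large one, declare the small group a *unit*, whose parent is the unit at the other end of the edge.

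In the end the units partition the atoms and form a rooted forest. Each has fewer than $2M$ atoms, and hence fewer than $8M$ children. Repeatedly cut off the subtree of a lowest non-root unit whose subtree is large. The subtrees cut off and the remaining trees are the pieces. Each has between $M$ and $2M+8M^2$ atoms.

Consider the moment when the edges of $G_t$ have been scanned. The small groups are exactly the small components of $G_t$, and each ends up inside one unit. This proves (1). The remaining atoms make up the units declared so far. These units are connected in $G_t$, are joined to their parents in $G_t$, and are closed under taking parents. Each piece is a subtree of the forest, so (2) follows. ∎

*Proof of Theorem 4.* Let $t_0=\lceil4w/5\rceil$, and let $I$ be the union of the large components of $G_{t_0}$. Give each piece an independent uniform label in $\{1,\dots,k\}$, inherited by its atoms. Let the bag $\mathcal B_j$ consist of the clusters that meet $I$, and the clusters whose least label is at most $j$ and whose greatest label is at least $j$. The path $\mathcal B_1-\dots-\mathcal B_k$ is a decomposition.

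To list the assignments of $\mathcal B_j$, first choose the points of the atoms in $I$. Following a spanning tree of each component, this costs at most $k/M+|I|/5$. Then, for each $t\in\{1,\dots,w\}$, choose the $t$-th bit of every $t$-block in $\mathcal B_j$ that is disjoint from $I$. These choices determine all values in the bag. If $N_t$ is the number of such $t$-blocks, the cost of $\mathcal B_j$ is at most
$$Z_j=\frac kM+\frac{|I|}5+\frac1w\sum_{t=1}^wN_t.$$

Consider a block that is disjoint from $I$ and meets $m$ pieces. It contains the label $j$ with probability at most $m/k$. It has labels on both sides of $j$ with probability at most $1-2^{1-m}$, which is zero for $m=1$ and at most $m/4$ for $m\ge2$. The terms $m/k$ sum to at most $2$ over all $t$-blocks.

For $t\ge t_0$, a $t$-block disjoint from $I$ lies in a small component of $G_{t_0}$, so $m=1$. Hence $\mathbb E N_t\le2$.

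For $t<t_0$, a $t$-block with $m\ge2$ lies in a large component of $G_t$. Fix a piece $S$. By Lemma 7.1, its atoms in large components of $G_t$ can be ordered so that each after the first shares a $t$-block with an earlier one. Each of these later atoms introduces at most one new $t$-block, and atoms of $I$ introduce none that is disjoint from $I$. So $S$ meets at most $|S\setminus I|+1$ of the blocks in question. Summing over the pieces,
$$\mathbb EN_t\le2+\tfrac14\left(k-|I|+\tfrac kM\right).$$
Since fewer than $4w/5$ values of $t$ are below $t_0$,
$$\mathbb EZ_j\le\frac kM+\frac{|I|}5+2+\frac45\cdot\frac14\left(k-|I|+\frac kM\right)\le\frac k5+\frac{2k}M+2.$$

Changing the label of a piece $S$ changes $Z_j$ by at most $2|S|$, and $\sum_S|S|^2=O(kM^2)$. By the bounded differences inequality [McD89] and a union bound over $j$, some labelling has $Z_j\le\mathbb EZ_j+O(M\sqrt{k\log k})$ for all $j$. We find one by trying all of the at most $k^k$ labellings.

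With $M=\lceil k^{1/4}\rceil$, every bag costs at most $k/5+O(k^{3/4}\log k)$. Now apply Lemmas 3.2 and 3.3 to each of the $k!$ patterns. The overhead is $k^{O(k)}(\log n)^{O(k)}$, which is at most $k^{O(k)}n$. ∎

## 8 Discussion

Our lower bounds are conditional, and concern combinatorial algorithms only. Theorem 2 shows that this restriction is necessary for $k=5$ and $k=7$. The following questions remain open.

1. **The $8$-profile with matrix multiplication.** Is it computable in time $O(n^{2-\varepsilon})$?
2. **The $7$-profile.** We did not optimise the exponent $1.995$. Also, can the quadratic lower bound be based on cliques instead of convolution?
3. **The $9$-profile.** Is $19/9$ its exact combinatorial exponent?
4. **Large $k$.** The constant $1/5$ balances two simple estimates, and we do not expect it to be optimal. Is time $f(k)\,n^{o(k)}$ possible?
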